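\documentclass{llncs}
\usepackage{amsmath,enumerate}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\live}{live}
\DeclareMathOperator{\ramp}{ramp}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Substring Suffix Selection\\ in Optimal Time for Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{substring suffix selection} query specifies a substring $x$ of a fixed text of length $n$ and an integer $k$, and asks for the $k$-th lexicographically smallest suffix of $x$. Babenko, Gawrychowski, Kociumaka and Starikovskaya answered these queries in linear space, first in $\Oh(\log^{2+\varepsilon}n)$ time and later in $\Oh(\log|x|)$ time. Constant time is known for the minimal and the maximal suffix.

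We give a linear-space data structure with worst-case query time $\Oh(1+\log\kappa/\log\log n)$, where $\kappa=\min(k,|x|+1-k)$. In particular, any of the polylogarithmically many smallest or largest suffixes of a substring is found in constant time. The bound is optimal for every $\kappa$, even among data structures of size $n\log^{\Oh(1)}n$. The preprocessing is deterministic and takes polynomial time.
\end{abstract}

\section{Introduction}

The suffix of a given rank in a single string can be found in linear time. Duval~\cite{Duval} showed this for the two extreme ranks, and Franceschini and Muthukrishnan~\cite{FM} for every rank, using only letter comparisons. When the question is asked about many substrings of one text $T[1..n]$, it pays to preprocess $T$.

Babenko, Gawrychowski, Kociumaka and Starikovskaya~\cite{BGKS13} posed this version for an arbitrary rank $k$ and solved it in linear space with $\Oh(\log^{2+\varepsilon}n)$ query time. They also gave separate structures that return the minimal and the maximal suffix in constant time (see also~\cite{BGKKS16}). Kociumaka~\cite{Koc16} reduced the preprocessing for the minimal suffix to linear time. For general $k$, the best published bound we know is $\Oh(\log|x|)$ for a substring $x$, achieved by wavelet suffix trees~\cite{BGKS15}. It does not improve when $k$ is small.

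If all letters of $T$ are distinct, the problem becomes range selection in an array, whose dependence on $k$ is understood. J{\o}rgensen and Larsen~\cite{JL} proved that $\Omega(\log k/\log\log n)$ time is necessary in near-linear space, and Chan and Wilkinson~\cite{CW} achieved $\Oh(1+\log k/\log\log n)$ in linear space.

We show that arbitrary strings are no harder. Our structure takes $\Oh(n)$ words and answers a query in $\Oh(1+\log\kappa/\log\log n)$ time, where $\kappa=\min(k,|x|+1-k)$ (Theorem~\ref{thm:main}). This one bound contains the constant query times for the minimal and the maximal suffix, extends them to all polylogarithmic $\kappa$, and is optimal for every $\kappa$. We do not match the $\Oh(n\sqrt{\log n})$ expected preprocessing time of~\cite{BGKS15}; we only claim polynomial preprocessing.

The difficulty is that cutting the suffixes of $T$ at the end of $x$ changes their order. We first solve a \emph{mixed} problem in which only the last $(\kappa\log n)^{\Oh(1)}$ suffixes are cut (Section~\ref{sec:mixed}). For small ranks we follow their movement exactly, packed in one word (Section~\ref{sec:small}). For large ranks we predict it from periodicity and check the prediction with a new structure for prefix-suffix queries (Section~\ref{sec:large}). The remaining, long suffixes are handled by tables shared among nearby right ends (Section~\ref{sec:long}).

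Several ideas are borrowed. Writing a rank as a range count plus a number of prefix-suffix overlaps comes from~\cite{BGKS13}. Shallow cuttings at doubly exponential scales come from~\cite{JL,CW}, and the packed search in Lemma~\ref{lem:vec} from Brodal et al.~\cite{BGJS}. Tables at sampled right ends were used for minimal suffixes in~\cite{Koc16}.

We work in the word RAM with $\Theta(\log n)$-bit words. A letter fits in a word, and $n$ exceeds a suitable constant.

\section{Preliminaries}

We write $T[i..j]$ for a substring, $T(h..j]$ for $T[h+1..j]$, and $T[q..]$ for a suffix. The lexicographic order is $\prec$; a proper prefix of a string is smaller than that string. We often use the fact that the strings with a given prefix form an interval of this order. The length of the longest common prefix is $\lcp$, the shortest period of $u$ is $\per(u)$, and $u^\infty=uu\cdots$. We assume that $T$ ends with a unique smallest letter, which no query contains.

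A \emph{run} is a maximal fragment of $T$ with a given shortest period $\rho$ and length at least $2\rho$. Its first $\rho$ letters have $\rho$ distinct rotations. The periodicity lemma~\cite{FW} is used in the following form.

\begin{fact}\label{f:per}
If $y$ has period $d$ and $u$ is a substring of $y$ with $|u|\ge 2d$, then $\per(u)$ divides $d$ and $\per(y)=\per(u)$.
\end{fact}

\section{Suffix Array and Related Data Structures}

We begin with the known results that we need.

\begin{lemma}\label{lem:tools}
\begin{enumerate}[(a)]
\item In $\Oh(n)$ words and $\Oh(1)$ query time one can find the rank of a suffix of $T$, compare two substrings, compute their $\lcp$, and extend a given period of a fragment maximally in either direction (see~\cite{BGKS13}).
\item A set of $\mu$ integers can be stored in $\Oh(\mu)$ words with rank queries in $\Oh(1+\log\mu/\log\log n)$ time (fusion trees~\cite{FrW}), or in $\Oh(\log\log n)$ time~\cite{Wil}.
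\item A sorted sequence of $\mu$ integers from $[1,n]$ has an index of $\Oh(\mu\log\log n)$ bits that finds the rank of an integer in $\Oh(1+\log\mu/\log\log n)$ time and $\Oh(1)$ accesses to the sequence. (Put every $\ceil{\log n}$-th element in a fusion tree, and use succinct SB-trees~\cite{GORR} in between.)
\item For any constant $\delta>0$, in $\Oh(n)$ words and $\Oh(\log^\delta n)$ query time one can find the predecessor and the successor of a suffix of $T$ among the suffixes starting in a given interval~\cite{NN}.
\item An array of length $\mu\ge n$ over $[1,\sigma]$, $\sigma\le\mu$, can be stored in $\Oh(\mu\log\sigma)$ bits so that the entries of a range not exceeding a given value are counted in $\Oh(1+\log\sigma/\log\log n)$ time, and the entry of a given rank in a range is found in $\Oh(\log\sigma/\log\log\sigma)$ time~\cite{HMZ}.
\end{enumerate}
\end{lemma}

The next lemma restates an argument from~\cite{BGKS13}.

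\begin{lemma}\label{lem:prog}
Let $T[a..e]$ have period $\rho$, with $e$ maximal, and let $Q\subseteq[a,e-\rho+1]$ be an arithmetic progression with difference $\rho$. Then $T[q..]$ is monotone in $q\in Q$. For a suffix $t$ of $T$ there is a number $\alpha$ such that $\lcp(T[q..],t)=\min(\alpha,e-q+1)$ for all $q\in Q$ but at most one. The positions $q\in Q$ with $T[q..]\preceq t$ can be counted in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
Consecutive suffixes first differ at the letters $T[e+1-\rho]$ and $T[e+1]$, which gives monotonicity. Let $\alpha=\lcp(t,T[q..q+\rho-1]^\infty)$; this does not depend on $q$. The formula holds whenever $e-q+1\ne\alpha$. The comparison of $T[q..]$ with $t$ depends only on the sign of $e-q+1-\alpha$, so three comparisons suffice.\qed
\end{proof}

Call $q$ an \emph{overlap} of $t$ at $j$ if $T[q..j]$ is a prefix of $t$. Its \emph{length} is $j-q+1$. The overlaps with lengths in a range $[\ell,2\ell)$ can be found in constant time~\cite{KRRW}, and hence all of them in logarithmic time. We need to be faster.

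\begin{lemma}\label{lem:ov}
For any constant $\delta>0$ there is an $\Oh(n)$-word structure that, given a suffix $t$ of $T$ and integers $h\le j$, does the following in $\Oh(\log^\delta n)$ time. It counts the overlaps $q\in(h,j]$ of $t$ at $j$, returns the $r$-th longest of them for a given $r$, and counts those with $T[q..]\succ t$.
\end{lemma}
\begin{proof}
Lengths below $16$ are checked directly. The others are split into $\Oh(\log\log n)$ ranges $[\ell,\ell')$ with $\ell'=\ceil{\ell^{5/4}}$. Fix one range, and let $W$ be the interval of positions in $(h,j]$ whose length lies in it. Cut $T$ into blocks of length $a=\floor{\ell/2}$, and let $\beta$ be the last block that ends at or before $j$. Then $\beta\subseteq[q,j]$ for all $q\in W$. Call $\beta$ \emph{periodic} if $\rho=\per(T[\beta])\le a/2$, and in that case store its run $[b,e]$. If $\beta$ is periodic and $j\le e$, split $W$ into $W\cap[b,j]$ and the rest.

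For each piece, we replace $t$ by a suffix that starts in the piece. Using Lemma~\ref{lem:tools}(d), choose $p$ in the piece that maximizes $\lcp(T[p..],t)$. A position of the piece is an overlap of $t$ exactly when it is an overlap of $T[p..]$ of length at most $\lcp(T[p..],t)$. For the last count, let $T[p..]$ instead be the smallest suffix in the piece that exceeds $t$, and also require $T[q..]\succeq T[p..]$. In both cases the length condition only shortens the piece to a subinterval.

In the piece inside $[b,j]$, the overlaps of $T[p..]$ are the positions $q\equiv p\pmod\rho$ with $j-q\le e-p$. They form a progression, and Lemma~\ref{lem:prog} handles the extra requirement.

For the other piece, consider the shifts $\Delta$ with $|\Delta|<\ell'$ and $T[\beta-\Delta]=T[\beta]$. Let $[u_\Delta,v_\Delta]\supseteq\beta$ be the maximal interval on which $T[y]=T[y-\Delta]$. We \emph{record} $\Delta$ unless $\beta$ is periodic and $[u_\Delta,v_\Delta]\subseteq[b,e]$. If $\beta$ is not periodic, the occurrences of $T[\beta]$ are more than $a/2$ apart. If it is periodic, each recorded shift gives an occurrence of $T[b-1..\max\beta]$ or of $T[\min\beta..e+1]$. By Fact~\ref{f:per}, these strings have no period of at most $a/2$. In either case $\Oh(\ell^{1/4})$ shifts are recorded.

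A position $q=p+\Delta$ of this piece is an overlap of $T[p..]$ exactly when $\Delta$ is recorded, $u_\Delta-\Delta\le p$, and $v_\Delta\ge j$. For such $q$, whether $T[q..]\succeq T[p..]$ depends only on $\Delta$, through the mismatch at $v_\Delta+1$. So for each rank of $p$ among the values $u_\Delta-\Delta$, and each rank of $j$ among the values $v_\Delta$, we store the sorted list of qualifying shifts, with and without the extra requirement. All these sets support rank queries in $\Oh(\log\log n)$ time. This takes $\Oh(\ell^{3/4})$ words per block and $\sum_\ell\Oh(n\ell^{-1/4})=\Oh(n)$ words in total.

Each piece thus yields a progression or a contiguous part of a stored list. Counting and selection take one pass over the $\Oh(\log\log n)$ pieces. Apply Lemma~\ref{lem:tools}(d) with exponent $\delta/2$.\qed
\end{proof}

\section{Mixed Selection}\label{sec:mixed}

The data structure has one \emph{level} for each $K=\ceil{\log n}^{2^s}$, $s=0,1,\ldots$, up to the first $K\ge n$. Level $K$ uses the parameters
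\[
B=K^9,\qquad \Lambda=K^{11},\qquad L=\Lambda+B,\qquad M=K^{12},\qquad \tau=\frac{\log K}{\log\log n}.
\]
Its \emph{budget} is $\Oh(n\log K+n\sqrt{\log n})$ bits. The budgets sum to $\Oh(n)$ words.

A \emph{mixed query} consists of integers $i,h,j$ with $i-1\le h\le j$ and $j-h\le L$, and a rank. The positions in $(h,j]$ are \emph{near}, and those in $[i,h]$ are \emph{far}. The \emph{key} of $q$ is $T[q..j]$ if $q$ is near and $T[q..]$ if $q$ is far. The query asks for the position with the $k$-th smallest key, where $k\le K$ or $m+1-k\le K$, and $m=j-i+1$. For $h=j$ this is range selection on the suffixes of $T$. We will answer mixed queries in $\Oh(\tau)$ time.

A \emph{low cell} consists of an interval of positions, called its \emph{slab}, and some number of the smallest suffixes of $T$ that start in the slab, called its \emph{leaves}. A \emph{high cell} has the largest suffixes instead. We identify a leaf with its starting position, and leaves are ordered by $\prec$ unless we say otherwise. No suffix starting in the slab lies strictly between two consecutive leaves.

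\begin{lemma}\label{lem:cells}
Within its budget, level $K$ can store $\Oh(1+n/M)$ low cells, each with at most $6M$ leaves, that support the following operations.
\begin{enumerate}[(a)]
\item Given $[i,j]$, find in $\Oh(1)$ time a cell whose slab contains $[i,j]$ and which has at least $\min(M,j-i+1)$ leaves in $[i,j]$.
\item Retrieve the $r$-th leaf of a cell, in lexicographic or positional order, in $\Oh(\min(\tau,\log\log n))$ time.
\item Count the leaves of a cell before a given position in $\Oh(\tau)$ time.
\item Given $[i,j]$ and a suffix $t$ of $T$, count the $q\in[i,j]$ with $T[q..]\preceq t$, capped at $M$, in $\Oh(\tau)$ time.
\end{enumerate}
The same holds for high cells, with $\succeq$ in (d).
\end{lemma}
\begin{proof}
(a) This is the shallow cutting of~\cite{JL,CW}. Insert the positions in increasing order of their suffixes, maintaining a partition of $[1,n]$ into intervals. When an interval holds $2M$ inserted positions, create a cell from the inserted positions in it and its two neighbours, and cut it into two intervals holding $M$ each. At the end, create a cell from all positions of every two adjacent intervals (or of the only one).

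If $[i,j]$ contains at most one cut, one of the final cells covers it. Otherwise take the cell created at the second cut made inside $[i,j]$. Its slab contains $[i,j]$, and it has at least $M$ leaves between the two cuts. This cut is found with a bit vector of cuts and three range minimum queries on their creation times.

(b) Converting between the two orders takes $\Oh(\log K)$ bits per leaf. By (a), the leaves of a cell are all leaves of one cell of any chosen higher level. Let $K^*$ be the level with $s=\ceil{\log\log\log n}$, so that $\log K^*=\Theta((\log\log n)^2)$. Level $K^*$ and the top level store positions explicitly. A leaf below level $K^*$ stores its rank in a cell of level $K^*$. A leaf above level $K^*$ stores its rank in a cell of the next level. Retrieval then takes $\Oh(1)$ time up to level $K^*$, and $\Oh(\log\log n)=\Oh(\tau)$ time above it.

(c), (d) Apply Lemma~\ref{lem:tools}(c) to the positions of the leaves and to their suffix ranks, using (b) for the accesses. Then count with Lemma~\ref{lem:tools}(e) in the array that lists, cell by cell and in positional order, the ranks of the leaves within their cells.\qed
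\end{proof}

For a mixed query we take the low cell of $[i,j]$ if $k\le K$, and the high cell otherwise. For a suffix $t$ of $T$, let $\Omega(t)$ be the set of near overlaps $q$ of $t$ at $j$ with $T[q..]\succ t$. Let $N(t)$ be the number of keys that do not exceed $t$. Then
\begin{equation}\label{eq:N}
N(t)=|\{q\in[i,j]:T[q..]\preceq t\}|+|\Omega(t)|.
\end{equation}
The number of $q\in[i,j]$ whose suffix is below the first leaf is known. It is zero for a low cell, and $m$ minus the number of leaves in $[i,j]$ for a high cell.

\begin{lemma}\label{lem:target}
There is a leaf $t$ with $N(t)\ge k$; call the first such leaf the \emph{target} $t^*$. If the key of $q$ is at least the $k$-th key, then $T[q..]\succeq t^*$. Hence all keys between the $k$-th key and $t^*$ are prefixes of $t^*$.
\end{lemma}
\begin{proof}
The last leaf has $N\ge\min(M,m)\ge k$ in a low cell and $N=m$ in a high cell. Suppose that $t^*$ is preceded by a leaf $t'$. Then the key of $q$ exceeds $t'$, so $T[q..]\succ t'$, and therefore $T[q..]\succeq t^*$.

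If $t^*$ is the first leaf, the claim is clear for a low cell and for a cell containing all of $[i,j]$. Any other cell is high and has at least $M-1-L\ge K$ far leaves above its first leaf. There $N\le m-K<k$, so the first leaf is not the target.\qed
\end{proof}

\section{Small Ranks}\label{sec:small}

In this section $\log K\le\log^{1/10}n$. We search for the target in a tree of degree $D=\floor{\log^{1/10}n}$ and keep $\Omega$ in a single word.

\begin{lemma}\label{lem:desc}
For a suffix $t$ and a position $p$, consider the overlaps $q$ of $t$ at $p$ that have length at most $L$ and satisfy $T[q..]\succ t$. Their lengths and the values $\min(L,\lcp(T[q..],t))$ have a description of $\Oh(\log^2K)$ bits.
\end{lemma}
\begin{proof}
Take all overlaps with lengths in $[\ell,2\ell)$, where $\ell$ is a power of two, and let $u$ be the longest of the corresponding strings. The others correspond to the periods of $u$ not exceeding $|u|-\ell<|u|/2$. By Fact~\ref{f:per}, these are the multiples of $\per(u)$, so the overlaps form a progression. By Lemma~\ref{lem:prog}, those with $T[q..]\succ t$ form a subprogression, and their capped $\lcp$ values are given by $\Oh(1)$ numbers of size $\Oh(L)$.\qed
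\end{proof}

In particular, $\Omega(t)$ is always a union of $\Oh(\log K)$ progressions of lengths.

\subsection{Data Structure}

Build a balanced $D$-ary tree on the leaves of each cell. Its height is $\Oh(\tau)$. Let $t_v$ be the last leaf under a node $v$. For each child $c$ of $v$ we store $\min(L,\lcp(t_c,t_v))$. For each leaf $p$ of $v$, in positional order, and each child $c$, we store:
\begin{itemize}
\item the number of leaves of $c$ at positions up to $p$;
\item the distance from $p$ to the last of those leaves, capped at $L$;
\item the description of Lemma~\ref{lem:desc} for $t_c$ and $p$.
\end{itemize}
We build the same tree for each \emph{window} $(sL,(s+2)L]$, regarded as a cell in which every position is a leaf. A window stores its leaves as offsets, together with the index of Lemma~\ref{lem:tools}(c) on their suffix ranks. The total size is $\Oh(n\tau D\log^2K)=\Oh(n\log^{2/5}n)$ bits.

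\subsection{Query}

At a node $v$ we maintain:
\begin{itemize}
\item the numbers of leaves of $v$ before $i$ and up to $j$;
\item $k$ minus the number of $q\in[i,j]$ whose suffix is below the first leaf of $v$;
\item $\min(L,j-p)$, where $p$ is the last leaf of $v$ at a position up to $j$ (we take $p=-\infty$ if there is none);
\item the set $\Omega(t_v)$.
\end{itemize}
Together with the stored data, these determine $\Omega(t_c)$ for every child $c$. The members $q\le p$ are the near positions in the description for $t_c$ and $p$ whose $\lcp$ value is at least $j-q+1$. A position $q\in(p,j]$ is not a leaf of $v$, so $T[q..]\succ t_c$ implies $T[q..]\succ t_v$. Hence the members $q>p$ are those of $\Omega(t_v)$ whose length is at most $\lcp(t_c,t_v)$.

By~\eqref{eq:N}, the child containing the target and its new state are therefore a function of $\Oh(D\log^2K)=o(\log n)$ bits. They are found by one lookup in a table of size $n^{o(1)}$. The same method lets us descend to any prescribed leaf $t$ and obtain $\Omega(t)$.

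Lemma~\ref{lem:cells} initializes everything except $\Omega(t)$ for the last leaf $t$. This set is empty for a high cell and for a window. For a low cell, take a window containing $(h,j]$ and find its smallest suffix $t'\succ t$. If there is none, then $\Omega(t)=\emptyset$. Otherwise descend to $t'$ in the tree of the window. The set $\Omega(t)$ consists of the near positions in $\Omega(t')\cup\{t'\}$ of length at most $\lcp(t,t')$.

Finally, by Lemma~\ref{lem:target}, the answer has the $(N(t^*)-k+1)$-th longest key among $\Omega(t^*)$ and, if it lies in $[i,j]$, the position of $t^*$. The query takes $\Oh(\tau)$ time.

\section{Large Ranks}\label{sec:large}

Now let $\log K>\log^{1/10}n$. Put $H=\floor{\log^{1/40}n}$ and $E=2^H$. We use a tree of degree at most $E$ and height $\Oh(\log K/H)$, so we may spend $\Oh(H/\log\log n)$ time in a node. This pays for a constant number of calls to Lemma~\ref{lem:ov} with $\delta=1/50$. It also pays for the following search, adapted from~\cite{BGJS}.

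\begin{lemma}\label{lem:vec}
A vector of at most $E$ integers from $[0,n]$ can be stored in $\Oh(E\log n)$ words with the following property. Given a non-decreasing signed sum $F$ of at most three stored vectors of equal length, and an integer $r$, the first index with $F\ge r$ is found in $\Oh(H/\log\log n)$ time.
\end{lemma}
\begin{proof}
Use a search tree of degree $D=\floor{\log^{1/50}n}$ on the indices, and put $a=\floor{\log n/(10D)}$. For a vector $A$, each node and each $e=\Oh(\log n)$, pack into one word the values $\floor{A[c]/2^e}\bmod 2^{a+5}$ at the separating indices $c$ of the node.

Suppose that $F$ grows by $X$ across the current node, and take the least $e\ge0$ with $X\le2^{e+a}$. The three words determine the growth of $F$ up to each separating index with error at most $3\cdot2^e$, and exactly if $e=0$. One table lookup therefore gives an interval of children that contains the answer and whose inner separators satisfy $|F-r|=\Oh(2^e)$. Test its first and last child exactly. If both tests fail, use binary search. In that case the next value of $X$ is $\Oh(X/2^a)$, so this happens $\Oh(\log n/a)=\Oh(D)$ times. The total time is $\Oh(H/\log D+D\log D)$.\qed
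\end{proof}

A \emph{spine} is a string $z$ with $|z|=E\cdot\per(z)\le L$. If a spine $z$ is a proper prefix of a spine $z'$, then $\per(z')>|z|/2$ by Fact~\ref{f:per}. Hence $|z'|>E|z|/2$, and $z'$ is not a prefix of $z^\infty$. The leaves of a cell that begin with a given spine form a \emph{bundle}. Bundles are intervals of leaves, and any two are nested or disjoint.

\subsection{Data Structure}

The root consists of all leaves of the cell. A node $v$ with $s\ge2$ leaves is split as follows. Its \emph{atoms} are the maximal bundles properly contained in $v$, and the remaining single leaves. Mark every $\ceil{4s/E}$-th leaf. The children of $v$ are the atoms containing a mark and the maximal stretches of other atoms. There are between $2$ and $E$ of them.

By induction, \emph{a bundle that meets two children of $v$ contains $v$}. The \emph{spine of $v$} is the longest spine that is a prefix of all its leaves, if there is one. Each child of $v$ is a single leaf, or has at most $4s/E$ leaves, or has a longer spine than $v$. So the height is $\Oh(\log K/H)$.

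Each node lists, in positional order, the child containing each of its leaves. All these lists are concatenated and stored by Lemma~\ref{lem:tools}(e), in $\Oh(n\log K)$ bits. A node also stores, in $\Oh(\log K)$ bits, its interval of leaves, pointers local to the cell, and the period $\rho$ of its spine $z$. It further stores its \emph{apex child}, which contains its first leaf exceeding $z^\infty$, if that leaf exists.

For a child $c$ with last leaf $t_c$, define
\[
\ramp(c)=\begin{cases}\floor{\lcp(t_c,z^\infty)/\rho}&\text{if }t_c\prec z^\infty,\\ n&\text{otherwise,}\end{cases}
\]
and let $\ramp(c)=0$ if $v$ has no spine. This vector is non-decreasing. A node with more than $E^2$ leaves stores it by Lemma~\ref{lem:vec}. For every prefix of its list whose length is a multiple of $E^2$, such a node also stores the vector counting the entries of the prefix that are at most $c$. These vectors take $o(n)$ bits.

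\subsection{Query}

We descend towards the target. At a node $v$ we know the range of its list that corresponds to $[i,j]$, and the number of $q\in[i,j]$ whose suffix is below its first leaf. By~\eqref{eq:N} and Lemmas~\ref{lem:tools}(e), \ref{lem:ov} and~\ref{lem:cells}(b), we can compute $N(t_c)$ for a child $c$ in $\Oh(H/\log\log n)$ time. Two such values \emph{test} whether $c$ contains the target. We need a constant number of good candidates to test.

Let $z$ be the spine of $v$ and $\rho=\per(z)$. Let $P$ be the set of near positions whose key is a prefix of $z^\infty$ of length at least $|z|$. Let $P^\circ$ be the set of near positions whose key is a proper prefix of $z$. Both sets are empty if $v$ has no spine.

The set $P$ is a progression with difference $\rho$. If it is not empty, it is obtained from the unique overlap of $z$ with length in $(|z|-\rho,|z|]$ by extending the period to the left. Lemma~\ref{lem:ov}, applied to any leaf of $v$, finds this overlap. Let $r$ be the length of the longest key in $P$ divided by $\rho$ and rounded down, with $r=0$ if $P=\emptyset$.

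Using Lemma~\ref{lem:prog}, compute the number $p_v$ of positions of $P$ that are leaves of $v$. Among the leaves of $v$ in $[i,j]$, declare the last $p_v$ in positional order \emph{dead}. They stay dead for the rest of the descent. The other leaves of $v$ in $[i,j]$ are \emph{live}, and they form a range of the list of $v$. Let $\live(c)$ count the live leaves in the children $1,\ldots,c$.

\begin{lemma}\label{lem:dead}
All dead leaves of $v$ belong to $P\cup P^\circ$. At most $E$ live leaves of $v$ belong to $P\cup P^\circ$.
\end{lemma}
\begin{proof}
A leaf $q$ declared dead at a node with spine $z$ satisfies $q\ge\min P$, and $z$ occurs at $q$. If this occurrence extends beyond $j$, then $q\in P^\circ$. Otherwise it lies in $T[\min P..j]$, so $q\equiv\min P\pmod\rho$ and $q\in P$.

If $q$ was declared dead under a shorter spine $z'$, its key is a prefix of both $z'^\infty$ and $T[q..]$. As $z$ is a prefix of $T[q..]$ but not of $z'^\infty$, we get $q\in P^\circ$.

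Finally, at least $p_v$ leaves are dead. At most $E$ leaves of $v$ lie in $P^\circ$, since occurrences of $z$ are at least $\rho$ apart.\qed
\end{proof}

\begin{lemma}\label{lem:approx}
There is a number $C$ such that every child $c$ of $v$ except the last satisfies
\[
N(t_c)=C+\live(c)+\min(\ramp(c),r)\pm\Oh(E^2).
\]
\end{lemma}
\begin{proof}
The keys from $P^\circ$ are below all leaves of $v$, so their contribution does not depend on $c$. A key from $P$ is at most $t_c$ exactly when $t_c\succ z^\infty$ or its length is at most $\lcp(t_c,z^\infty)$. So $P$ contributes $\min(\ramp(c),r)\pm\Oh(E)$. By Lemma~\ref{lem:dead}, the other positions with $T[q..]\preceq t_c$ contribute $\live(c)\pm E$ plus a term independent of $c$.

It remains to count the positions $q\in\Omega(t_c)$ outside $P\cup P^\circ$. Suppose that the key $u$ of such a position has $|u|\ge E\cdot\per(u)$. Its prefix $z'$ of length $E\cdot\per(u)$ is a spine. The leaf following $t_c$ lies between $t_c$ and $T[q..]$, so it also begins with $z'$. The bundle of $z'$ thus meets two children and contains $v$. If $z'=z$ then $q\in P$, and otherwise $q\in P^\circ$; both are excluded.

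Hence $\per(u)>|u|/E$, and the next shorter overlap of $t_c$ has length below $(1-1/E)|u|$. So there are $\Oh(E\log L)=\Oh(E^2)$ such positions.\qed
\end{proof}

We test at most four candidates. One is the apex child. Another is the child containing the median live leaf, found by selection in the list of $v$.

The other two are used if $v$ has more than $E^2$ live leaves. Round the ends of the live range down to multiples of $E^2$. This replaces $\live$ by a difference of two stored vectors, with error $\Oh(E^2)$. Fix $C$ by evaluating $N$ at the first child. We obtain a non-decreasing estimate $\tilde N(c)$ of $N(t_c)$ whose error, except at the last child, is at most some known $\gamma=\Oh(E^2)$. The two candidates are the first child with $\tilde N\ge k-\gamma$ and the first child with $\tilde N\ge k+\gamma$, where the last child counts as satisfying both. Each takes two calls to Lemma~\ref{lem:vec}, one for each argument of the minimum; we keep the larger index.

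If all tests fail, the node is \emph{bad}, and we find the right child $c$ by binary search with $\Oh(H)$ tests. If $c$ then has no live leaf, we stop at $c$. Otherwise we continue, and we stop on reaching a single leaf.

\begin{lemma}
The descent meets $\Oh(H)$ bad nodes. If it stops at a node with last leaf $t$, then all keys between the $k$-th key and $t$ are prefixes of $t$.
\end{lemma}
\begin{proof}
The number of live leaves never grows. At a bad node it at least halves, because $c$ does not contain the median. It is also $\Oh(E^2)$ afterwards. Indeed, either it was at most $E^2$ already, or $c$ lies strictly between the last two candidates, in which case $\tilde N(c)-\tilde N(c-1)<2\gamma$. This proves the first claim.

For a single leaf, the second claim is Lemma~\ref{lem:target}. Otherwise we stopped at a child $c$ of a bad node $v$. Let $q$ have a key between the $k$-th key and $t$. By Lemma~\ref{lem:target}, $T[q..]\succeq t^*$. If $T[q..]\succ t$, the key is a prefix of $t$.

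If not, $q$ is a leaf of $c$. It is dead, so its key is a prefix of $z^\infty$, where $z$ is the spine of $v$. If $t\prec z^\infty$, the key is again a prefix of $t$. The case $t\succ z^\infty$ is impossible. As $c$ is not the apex child, a leaf before $c$ would exceed $z^\infty$, and hence the $k$-th key, contrary to $t^*$ being in $c$.\qed
\end{proof}

The answer therefore has the $(N(t)-k+1)$-th longest key among those that are prefixes of $t$. These keys come from the near overlaps of $t$, and from $t$ itself if its position is far. Lemma~\ref{lem:ov} selects the answer. The total time is $\Oh(\frac{\log K}{H}\cdot\frac{H}{\log\log n}+H^3)=\Oh(\tau)$, since $\log K>H^4$. Together with Section~\ref{sec:small}, this proves the following.

\begin{theorem}\label{thm:mixed}
Every level answers mixed queries in $\Oh(\tau)$ time, using its budget and $\Oh(n)$ words shared by all levels.
\end{theorem}

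\section{Long Suffixes}\label{sec:long}

We now select among suffixes of $T[i..j]$ that are longer than $\Lambda$. Fix a level and a \emph{direction}, increasing or decreasing; the words ``first'' and ``precedes'' refer to this direction. In this section $k\le K$.

\begin{fact}\label{f:merge}
Let $X$ and $Y=y_1,y_2,\ldots$ be disjoint sorted lists of strings. Let $\tilde y_1,\tilde y_2,\ldots$ be strings such that $y_s$ precedes $\tilde y_{s+1}$ and $\tilde y_s$ precedes $y_{s+1}$. Let $a_s$ count the elements of $X$ that precede $\tilde y_s$. Define the \emph{estimate} as the largest $s$ with $s+a_s\le k$, or $0$ if there is none. Given the estimate, the $k$-th element of $X\cup Y$ is found with $\Oh(1)$ comparisons and accesses to the first $k$ elements of the lists.
\end{fact}
\begin{proof}
The number $s^*$ of elements of $Y$ among the first $k$ is given by the same rule with $y_s$ in place of $\tilde y_s$. By the hypothesis, it differs from the estimate by at most one. It is the only feasible $s$ for which $y_s$ precedes $X[k-s+1]$ and $X[k-s]$ precedes $y_{s+1}$, ignoring conditions on missing elements. The answer is the later of $y_{s^*}$ and $X[k-s^*]$.\qed
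\end{proof}

Given $j$, let $h$ be the largest multiple of $B$ with $h\le j-\Lambda$, and assume $h>0$. The same $h$ serves all $j$ in $J=[j_1,j_1+B)$, where $j_1=h+\Lambda$.

Call $j$ \emph{periodic} if $\rho=\per(T(h..j])<B$, and then let $b$ be the start of the run containing $T(h..j]$. By Fact~\ref{f:per}, the periodic $j$ form an initial part of $J$ and share $\rho$ and $b$, which we store with $h$. Put $f=b-1\le h$ if $j$ is periodic, and $f=h$ otherwise. Fact~\ref{f:per} also shows that
\begin{equation}\label{eq:sep}
\text{if $q<q'\le f$ and $T[q'..j]$ is a prefix of $T[q..j]$, then $q'-q\ge B$.}
\end{equation}
Indeed, otherwise $T[q..j]$ has a period below $B$, so $j$ is periodic and $q\ge b$.

Partition $[1,h]$ into $\Oh(\log n)$ \emph{groups} $[g,g']$ with $2(g'-g)\le|T[g'..j_1]|$. If $j_1$ is periodic and $b>1$, let one group end at $b-1$.

\begin{lemma}\label{lem:group}
For a group $[g,g']$ and $j\in J$, the strings $T[q..j]$, $q\in[g,g']$, are ordered either like $T[q..j_1]$ or like $T[q..]$. Given $i\in[g,g']$, the $k$-th of those with $q\ge i$ is found in $\Oh(\tau)$ time.
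\end{lemma}
\begin{proof}
Store $\pi=\per(T[g'..j_1])$. Suppose that $T[q'..j]$ is a prefix of $T[q..j]$ for some $q<q'$ in the group. By Fact~\ref{f:per}, $\pi$ divides $q'-q$ and is a period of $T[q..j]$. So if $\pi>g'-g$, or if $\pi$ is not a period of $T[g'..j]$, there is no such pair, and the order is that of the suffixes $T[q..]$.

Otherwise let $a\ge i$ be minimal such that $T[a..j]$ has period $\pi$, and divide $[a,g']$ into classes modulo $\pi$. These classes are the same for $j$ and $j_1$. Any two positions that are not in a common class compare like their suffixes of $T$. Within a class, later positions give smaller strings. A string lying between two members of a class has the shorter one as a prefix, so it belongs to the class.

Each class therefore occupies the same interval of ranks under $T[q..j]$, $T[q..j_1]$ and $T[q..]$, and the first two orders coincide. The third order is monotone on each class by Lemma~\ref{lem:prog}. So we select $q$ among the suffixes of $T$ starting in $[i,g']$, by Theorem~\ref{thm:mixed}. If $q$ lies in a class with extreme positions $q_1<q_2$, and $T[q_1..]\prec T[q_2..]$, we return $q_1+q_2-q$. Otherwise we return $q$.\qed
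\end{proof}

\subsection{Data Structure}

For each $h$, let $Q$ consist of the first $K$ positions of every group in each of the two orders of Lemma~\ref{lem:group}. Then $|Q|=\Oh(K^2)$. For every $j\in J$, the set $Q$ contains the first $K$ positions of any union of groups.

Cut $J$ into $\Oh(K^4)$ \emph{phases}. A new phase starts at the first non-periodic $j$, and at each value $\max(q,q')+\lcp(T[q..],T[q'..])$ for distinct $q,q'\in Q$. Within a phase $f$ is fixed. Also, two strings $T[q..j]$ and $T[q'..j]$ with $q,q'\in Q$ either have a mismatch throughout the phase, or one is a prefix of the other throughout.

Fix a phase starting at $j_2$ and a group $[g,g']$ with $g'\le f$. The first (at most) $K$ strings $y_s=T[q_s..j]$ with $q_s\in(g',f]$ start at the same positions for all $j$ in the phase. We store these positions and put $\tilde y_s=T[q_s..j_2]$.

If $y_s\prec y_{s'}$, then $\tilde y_s\preceq y_s\prec\tilde y_{s'}\preceq y_{s'}$. For a mismatch, this holds because the mismatch is already present at $j_2$. For a prefix, it follows from~\eqref{eq:sep} and $j-j_2<B$. So the hypothesis of Fact~\ref{f:merge} holds in either direction.

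For $p\le g'$, the string $T[p..j]$ is longer than $\tilde y_s$, so their order does not depend on $j$. For each $s$, store the last $K$ positions $p$ of the group for which $T[p..j]$ precedes $\tilde y_s$. Let $X$ be the sorted list of the strings $T[p..j]$, $p\in[i,g']$. The rank of $i$ among the $\Oh(K^2)$ stored positions determines every $\min(K,a_s)$. We tabulate the estimate for every such rank and every $k$.

This takes $\Oh(K^4\cdot\log n\cdot K^3)=\Oh(K^8)$ words for each $h$, and $\Oh(n/K)$ words for the level.

\subsection{Query}

Given $i\le f$, we use fusion trees to find the phase of $j$, the group of $i$, and the rank of $i$ among the stored positions. We read the estimate and apply Fact~\ref{f:merge}, accessing $X$ by Lemma~\ref{lem:group}. This gives the next lemma.

\begin{lemma}\label{lem:long}
For $k\le K$, the $k$-th smallest and the $k$-th largest of the strings $T[q..j]$, $q\in[i,f]$, can be found in $\Oh(\tau)$ time, within the budget.
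\end{lemma}

\subsection{Periodic Ends}

If $j$ is periodic, the suffixes that start in its run may be among the largest ones. They need one more table.

\begin{lemma}\label{lem:perend}
If $j$ is periodic, $i\le h$ and $k\le K$, then the $k$-th largest suffix of $T[i..j]$ can be found in $\Oh(\tau)$ time, within the budget.
\end{lemma}
\begin{proof}
Let $w$ be the largest rotation of the period of the run. With $h$ we store an occurrence of $w$ in the run, and the place of $w^\infty$ among the suffixes of $T$. The $K$ largest suffixes of $T[\max(i,b)..j]$ are its $K$ longest suffixes $y_1\succ\cdots\succ y_K$ that are prefixes of $w^\infty$. If $b\le i$, the answer is $y_k$.

Otherwise let $X$ consist of the strings $T[p..j]$, $p\in[i,b)$, which Lemma~\ref{lem:long} gives access to. Put $\eta=\floor{|y_1|/\rho}$, so that $\eta\ge\Lambda/\rho-2\ge K^2-2$. We apply Fact~\ref{f:merge} with $\tilde y_s=w^{\eta-s+1}$. Then $a_s=G(\eta-s+1)$, where
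\[
G(u)=|\{p\in[i,b):T[p..]\succeq w^u\}|.
\]
It remains to compute the estimate.

Use Lemma~\ref{lem:cells}(d) to count the positions $p\in[i,b)$ with $T[p..]\succ w^\infty$. If their number $k_0$ is at least $K$, the estimate is $0$. For $T[p..]\prec w^\infty$, let the \emph{height} of $p$ be the largest $u$ such that $w^u$ is a prefix of $T[p..]$. Then $G(u)-k_0$ counts the positions in $[i,b)$ of height at least $u$.

The positions of height at least $2$ form chains $p,p+\rho,\ldots$, one per run, along which the height falls by one at each step. A chain that meets $[i,b)$ ends before $b$, by the minimality of $b$. Let $T[i..e]$ be the longest prefix of $T[i..]$ with period $\rho$, and put $i'=\min(b,e-\rho+2)$. By the maximality of $e$, the interval $[i,i')$ meets at most one chain and contains a final part of it, while every chain that meets $[i',b)$ lies entirely there.

Let $\eta_0$ and $\eta_1$ be the maximum heights in $[i,i')$ and $[i',b)$, or $0$ if undefined. Each is attained by the largest suffix below $w^\infty$ in the interval, which one count and one selection of rank at most $k_0+1$ find. There are three cases.

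If $\eta_1\le\eta-K$, then $G(u)=k_0+\max(0,\eta_0-u+1)$ for all relevant $u$, and the estimate is computed arithmetically. If $\eta_1\ge\eta+K$, then $G(\eta)>K$, and the estimate is $0$.

Otherwise the position $p_1$ of height $\eta_1$ is the first occurrence of $w$ in a run with period below $B$ and length at least $\Lambda/2$. Two such runs overlap in fewer than $2B$ positions, by Fact~\ref{f:per}. So there are $\Oh(n/\Lambda)$ of them, and $\floor{p_1/B}$ identifies the run. The run determines $w$, $p_1$ and $\eta_1$.

With each such run, for every $u\in(\eta_1-2K,\eta_1+K)$, we store the $K$ nearest positions $p\le p_1$ and the $K$ nearest positions $p>p_1$ with $T[p..]\succeq w^u$. Since $p_1\in[i,b)$, the ranks of $i$ and $b$ among these $\Oh(K^2)$ positions determine all relevant values $\min(K,G(u))$. We tabulate the estimate by these two ranks, $\eta-\eta_1$ and $k$. This takes $\Oh(K^6)$ words per run.\qed
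\end{proof}

\section{General Substring Suffix Selection}

Consider a query $x=T[i..j]$ with rank $k$, and let $\kappa=\min(k,|x|+1-k)$. Choose the direction in which the answer is the $\kappa$-th suffix, and the least level $K\ge\kappa$. Then $\tau=\Oh(1+\log\kappa/\log\log n)$. Let $h$ be the largest multiple of $B$ with $h\le j-\Lambda$.

If $h<i$, then $|x|\le L$, and the query is a mixed query in which all positions are near. If $h\ge i$, $j$ is periodic and the direction is decreasing, Lemma~\ref{lem:perend} applies.

In the remaining cases, run the mixed query $(i,h,j)$ with the same rank, and let $q$ be its result. Truncating all strings to $j-h+1$ letters weakly preserves their order, and it turns the keys and the suffixes of $x$ into the same multiset. Hence the key of $q$ and the true answer have the same truncation.

If $q$ is near, this truncation has at most $j-h$ letters, so $T[q..j]$ is the answer. If $q$ is far, the answer is far too, and the same near suffixes precede both. So the rank $\kappa'\le\kappa$ of the answer among $T[p..j]$, $p\in[i,h]$, equals the rank of $T[q..]$ among $T[p..]$, $p\in[i,h]$. We compute it by Lemma~\ref{lem:cells}(d).

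If $f=h$, Lemma~\ref{lem:long} with rank $\kappa'$ returns the answer. Otherwise $j$ is periodic and the direction is increasing. A suffix of $x$ starting in $(f,h]$ then has at least $\Lambda/B-1\ge K$ non-empty proper borders. They are all smaller suffixes of $x$, so this suffix is larger than the answer. The answer thus has rank $\kappa'$ within $[i,f]$, and Lemma~\ref{lem:long} again returns it.

Every step takes $\Oh(\tau)$ time. Each stored object can be computed from its definition in deterministic polynomial time. We have proved the main result.

\begin{theorem}\label{thm:main}
A string $T$ of length $n$ can be preprocessed in polynomial time into a data structure of $\Oh(n)$ words that, given a substring $x$ of $T$ and an integer $k\in[1,|x|]$, finds the $k$-th smallest suffix of $x$ in worst-case time
\[
\Oh\!\left(1+\frac{\log\min(k,\,|x|+1-k)}{\log\log n}\right).
\]
\end{theorem}

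J{\o}rgensen and Larsen~\cite{JL} proved that selecting elements of rank at most $\kappa$ in prefixes of an array of $n$ distinct integers needs $\Omega(\log\kappa/\log(SW/n))$ probes to a structure of $S$ cells of $W$ bits. As observed in~\cite{BGKS15}, such an array is a text whose suffixes compare by their first letters. Reversing the alphabet gives the same bound for the largest ranks.

\begin{corollary}
For every $\kappa\le n$, selecting among the $\kappa$ smallest, or among the $\kappa$ largest, suffixes of substrings has worst-case query complexity $\Theta(1+\log\kappa/\log\log n)$. This holds for every space bound between $\Oh(n)$ and $n\log^{\Oh(1)}n$ words.
\end{corollary}

\section{Conclusion}

In linear space, substring suffix selection has the same query complexity as range selection at every rank, counted from either end. The constant query times for the minimal and the maximal suffix are the case $\kappa=1$.

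Two questions remain. Can the structure be built in $\Oh(n\sqrt{\log n})$ time, like a wavelet suffix tree? And can the same query time be reached in $\Oh(n\log\sigma)$ bits for an alphabet of size $\sigma$?

\begin{thebibliography}{99}
\bibitem{BGKKS16} M.~Babenko, P.~Gawrychowski, T.~Kociumaka, I.~Kolesnichenko, T.~Starikovskaya. Computing minimal and maximal suffixes of a substring. \emph{Theor. Comput. Sci.} 638, 2016.
\bibitem{BGKS13} M.~Babenko, P.~Gawrychowski, T.~Kociumaka, T.~Starikovskaya. Substring suffix selection. arXiv:1309.5618, 2013.
\bibitem{BGKS15} M.~Babenko, P.~Gawrychowski, T.~Kociumaka, T.~Starikovskaya. Wavelet trees meet suffix trees. \emph{SODA} 2015. arXiv:1408.6182.
\bibitem{BGJS} G.~S. Brodal, B.~Gfeller, A.~G. J{\o}rgensen, P.~Sanders. Towards optimal range medians. \emph{Theor. Comput. Sci.} 412, 2011.
\bibitem{CW} T.~M. Chan, B.~T. Wilkinson. Adaptive and approximate orthogonal range counting. \emph{SODA} 2013.
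\bibitem{Duval} J.-P. Duval. Factorizing words over an ordered alphabet. \emph{J. Algorithms} 4, 1983.
\bibitem{FW} N.~J. Fine, H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. AMS} 16, 1965.
\bibitem{FM} G.~Franceschini, S.~Muthukrishnan. Optimal suffix selection. \emph{STOC} 2007.
\bibitem{FrW} M.~L. Fredman, D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{GORR} R.~Grossi, A.~Orlandi, R.~Raman, S.~S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. \emph{STACS} 2009. arXiv:0902.2648.
\bibitem{HMZ} M.~He, J.~I. Munro, G.~Zhou. Data structures for path queries. \emph{ACM Trans. Algorithms} 12(4), 2016.
\bibitem{JL} A.~G. J{\o}rgensen, K.~G. Larsen. Range selection and median: tight cell probe lower bounds and adaptive data structures. \emph{SODA} 2011.
\bibitem{Koc16} T.~Kociumaka. Minimal suffix and rotation of a substring in optimal time. \emph{CPM} 2016. arXiv:1601.08051.
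\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SODA} 2015. arXiv:1311.6235.
\bibitem{NN} Y.~Nekrich, G.~Navarro. Sorted range reporting. \emph{SWAT} 2012.
\bibitem{Wil} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inf. Process. Lett.} 17, 1983.
\end{thebibliography}
\end{document}
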